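# Unbounded suppression of superfluidity and a chiral Mott insulator in frustrated triangular superlattices

Claude

*Autonomous unpublished manuscript*

## Abstract

A recent experiment found that geometric frustration lowers the critical interaction of the superfluid–Mott transition on the triangular lattice by a factor of 2.7(3). We prove that a periodic modulation of the nearest-neighbour hopping can make this factor arbitrarily large. It grows at least linearly with the ratio $J/J'$ of strong to weak bonds. This holds at the tip of the Mott lobe in the large-filling (rotor) model, and at unit filling for fixed reduced chemical potential outside a short interval. For a trimerized triangular lattice at unit filling, we also prove that a chiral Mott insulator exists with on-site interactions alone. Chiral order is lost at $U\asymp(JJ'^3)^{1/4}$, and the charge gap stays open across this transition.

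## Introduction

Bosons on a triangular lattice are sensitive to the sign of their hopping. One sign gives a single band minimum and an ordinary superfluid (SF). The other gives two minima of opposite chirality. Hasan *et al.* [1] reached this frustrated case using negative temperatures and found that the Mott insulator (MI) survives down to an interaction 2.7(3) times weaker, consistent with cluster mean-field theory [2]. They left open whether chiral order appears together with superfluidity or earlier, in a chiral Mott insulator (χ-MI).

Stronger suppression has been predicted in one dimension, where a zigzag chain can be insulating at vanishing interaction [3], and interference is known to obstruct condensation in flat bands [4]. Evidence for a χ-MI comes from variational, perturbative and numerical studies [5–7]. Orbital order in Mott states has also been derived perturbatively for $p$ bands [8] and coupled dimers [9]. These studies do not prove either effect in a two-dimensional thermodynamic limit.

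In this work, we prove both effects on the triangular lattice with uniform on-site repulsion, no site offsets and hopping of a single sign. We change only the magnitudes of the hoppings. Our results therefore concern superlattices and do not refine the number 2.7(3) for the uniform lattice.

## Frustrated Bose-Hubbard model

We consider
$$
H=-\sigma\sum_{\langle xy\rangle}J_{xy}(b_x^\dagger b_y+b_y^\dagger b_x)+\frac U2\sum_x n_x(n_x-1),\qquad J_{xy},U>0 .
$$
Here $\sigma=+$ is unfrustrated and $\sigma=-$ is frustrated. The lattice $\Lambda$ is a torus of $L\times L$ unit cells, with $L$ large and even.

Let $E_N$ be the $N$-particle ground-state energy. The charge gap is
$$
\Delta=\limsup_{L\to\infty}\,(E_{N+1}+E_{N-1}-2E_N),\qquad N=|\Lambda| .
$$
The *Mott plateau* consists of the chemical potentials $\mu$ for which, at all large $L$, every ground state of $H-\mu N$ has unit filling. It is an interval of length at most $\Delta$.

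Large integer fillings are described by the rotor model
$$
H_{\rm rot}=\frac U2\sum_x\ell_x^2-\sigma\sum_{\langle xy\rangle}K_{xy}\cos(\theta_x-\theta_y),\qquad \ell_x=-i\partial_{\theta_x}.
$$
Its gap is defined in the same way around total charge zero. The tip of its Mott lobe is $U_c^\sigma=\sup\{U:\Delta=0\}$.

Throughout, $c$ and $C$ are positive constants independent of the couplings and of $L$. Their values may change between occurrences.

## Superlattice setup

**Stars.** Let $\mathbf u_1,\mathbf u_2,\mathbf u_3$ be nearest-neighbour vectors at $120^\circ$. Each point $\mathbf R$ of the $2\times2$ sublattice is the centre of a star with leaves $\mathbf R+\mathbf u_a$. These stars tile the lattice. The hopping is

- $J$ on the three bonds of each star,
- $J'$ between neighbouring leaves,
- $\kappa J'$ between a centre and the leaves of other stars, with $\kappa=2/\sqrt3$.

In the rotor model the corresponding couplings are $K$, $K'$ and $2K'$.

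**Trimers.** We tile the lattice with disjoint upward triangles in the $\sqrt3\times\sqrt3$ pattern. The hopping is $J$ within these trimers and $J'$ on all other bonds.

We always assume $J/J'\ge C$ and $K/K'\ge C$.

## Suppression of the SF–MI transition

An isolated star has no loops, so its spectrum is the same for both signs. Frustration enters through the three bonds that connect two neighbouring stars. For the lowest orbital, their amplitudes add when $\sigma=+$ and cancel when $\sigma=-$. Interactions populate other orbitals and spoil the cancellation, but only to relative order $\sqrt{U/J}$.

**Theorem 1 (stars).**

(a) *The unfrustrated rotor model has long-range phase coherence and $\Delta=0$ for $U\le cK'$. The frustrated one has $\Delta\ge U/8$ for all $U\ge CK'^2/K$. Hence*
$$
U_c^+\ge c\,\frac{K}{K'}\,U_c^- .
$$

(b) *At unit filling, write $\mu=e_0+\nu U/3$, where $e_0$ is the bottom of the one-particle spectrum. The Mott plateau contains $3.3\le\nu\le3.7$ when*
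$$
CJ'^2/J\le U\le cJ\quad(\sigma=-),\qquad CJ'\le U\le cJ\quad(\sigma=+).
$$
*For $\sigma=+$ and every $U$, one has $\Delta\le CU^2/J'$.*

Part (b) compares the two phase boundaries. Lower $U$ from $cJ$ at fixed $\nu\in[3.3,3.7]$, and let $U_c^\sigma(\nu)$ be the value at which the system first leaves the plateau. Then $U_c^-(\nu)\le CJ'^2/J$. For any $0<\delta<1$, the unfrustrated plateau at $U=c\delta J'$ has length at most $\delta$ in $\nu$. Outside that interval, therefore,
$$
U_c^+(\nu)\ge c\,\delta\,\frac{J}{J'}\,U_c^-(\nu).
$$
The suppression factor thus exceeds any prescribed value once the modulation is strong enough.

## Emergence of chirality in a frustrated Mott insulator

Three weakly interacting bosons on a frustrated trimer have two nearly degenerate states, circulating in opposite directions. Let $n_\pm$ be the occupations of the two circulating orbitals. The chirality $\chi=n_+-n_-$ is proportional to the loop current.

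Tunnelling between the two states splits them by about $4U^2/(9J)$. Ring exchange between trimers instead favours equal chiralities, with a cost of about $981J'^3/(4U^2)$ per unequal pair of neighbours. The two effects compete at
$$
U_*=(JJ'^3)^{1/4},\qquad J'\ll U_*\ll J .
$$
The projected model resembles the $p$-band model of Wu *et al.* [8], who used ring exchange to argue for stripe order. Our effective hopping has the opposite sign and gives uniform chirality.

**Theorem 2 (trimers, $\sigma=-$, unit filling).** *Let $\mu_0=-J+5U/6$.*

(a) *Throughout $CJ'\le U\le cJ$, the Mott plateau contains $|\mu-\mu_0|<U/12$. There is no condensate: every orbital has ground-state occupation at most $CJ/U$, uniformly in $L$. For every $U$, one has $\Delta\le CU^2/J'$.*

(b) *For $CJ'\le U\le cU_*$, the Gibbs states at $\mu_0$ and a suitable inverse temperature $\beta\propto L$ converge as $L\to\infty$. The limit is the equal mixture of two exponentially clustering ground states with $\pm\langle\chi\rangle_\pm\ge2$ on every trimer.*

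(c) *For $CU_*\le U\le cJ$, the ground state at $\mu_0$ is unique, uniformly gapped and exponentially clustering, with $\langle\chi\rangle=0$.*

Chiral symmetry therefore breaks inside the Mott lobe. It does so at an interaction of order $(J/J')^{1/4}$ times the scale $J'$ below which the relative width $\Delta/U$ of the lobe collapses.

## Conclusion

On modulated triangular lattices, frustration can lower the critical interaction by an arbitrarily large factor. It can also produce a χ-MI whose transition to the ordinary MI leaves the charge gap open.

Several questions remain. We have not evaluated the constants, and the required modulation may be strong. At unit filling we prove that $\Delta/U$ collapses, but not that $\Delta$ vanishes exactly, so our statement about the tip is confined to rotors. We do not prove condensation in the frustrated model or determine the order of the chiral transition. Whether the uniform lattice has a χ-MI remains open.

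## Methods

Operator inequalities are meant as quadratic forms. Indices $i,j$ label clusters (stars or trimers), which themselves form a triangular lattice with bonds $e$. We set $u=U/3$ and $\gamma=U/J$.

### Isolated clusters

Let $T\ge0$ be the hopping within one cluster, measured from its lowest one-particle level. Let $H_{\rm int}$ be its interaction, $N$ its particle number and $m$ its number of sites. Define
$$
k=(T+H_{\rm int})/u-(m-\tfrac12)N,\qquad h=k-\min k,\qquad q=N-m .
$$

For a star, the lowest orbital is $\varphi=(\sqrt3,\sigma,\sigma,\sigma)/\sqrt6$, with energy $-\sqrt3J$ and gap $\sqrt3J$. Since $\sum_x\varphi_x^4=1/3$, the compression of $k$ to $\ker T$ is $q^2/2$ plus a constant.

For a frustrated trimer, write
$$
b_a=(c_0+d_a)/\sqrt3,\qquad d_a=\omega^ac_++\omega^{-a}c_-,\qquad\omega=e^{2\pi i/3}.
$$
Then $T=3Jc_0^\dagger c_0$, and the compression is, up to a constant,
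$$
\tfrac12q^2+n_+n_- .\tag{1}
$$

In each fixed-$N$ sector, finite-dimensional perturbation theory shows that the resolvent of $k$ tends to that of the compression, with error $O(\gamma)$. Large $N$ is controlled uniformly by $H_{\rm int}\ge\frac U2(N^2/m-N)$.

Let $P$ project onto the lowest level of a star, or the lowest two levels of a trimer, and let $Q=1-P$. These levels have $q=0$. For small $\gamma$ it follows that $h\ge|q|/3$ and
$$
h-\eta q\ge c\,[h+(1+N^2)Q]\quad(|\eta|\le\tfrac14),\qquad T\le CU(1+h).\tag{2}
$$
The last bound uses $\min k\le0$ and $H_{\rm int}/u-(m-\frac12)N\ge-C$.

On a trimer, the interaction connects $|n_+,n_-\rangle=|3,0\rangle$ and $|0,3\rangle$ only to the state with one boson in each of the three orbitals. Both amplitudes are $\sqrt6U/3$. The odd combination is thus an exact eigenvector, while the even one is lowered by $(12U^2/9)/(3J)$ to leading order. The splitting is therefore
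$$
\|hP\|=\tfrac43\gamma\,(1+O(\gamma)).\tag{3}
$$
In the site basis the even eigenvector is real and the odd one is imaginary. Their normalized sum and difference, $|\pm\rangle$, are exchanged by complex conjugation and have $\langle\chi\rangle=\pm3+O(\gamma)$.

### Expansion of a time slice

We use the inclusion–exclusion expansion of Kennedy and Tasaki, with Yarotsky's analyticity estimate [10].

Let $G$ be a sum of commuting nonnegative local terms, including on-site terms $g_i$, and write $g(X)=\sum_{i\in X}g_i$. Suppose $\phi_e$ is supported in a set $\mathcal B_e$ within bounded distance of $e$, and $\pm\phi_e\le\alpha[1+g(\mathcal B_e)]$. Then
$$
e^{-t(G+\sum_e\phi_e)}=\sum_IA_I,\qquad A_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}e^{-t(G+\sum_{e\in I'}\phi_e)} .
$$
Let $\bar I$ be the union of the $\mathcal B_e$, $e\in I$, and of the supports of all terms of $G$ meeting them. Terms of $G$ not contained in $\bar I$ factor out of $A_I$. The remaining operator $A_I'$ acts on $\bar I$ and factorizes over separated parts.

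Replace $\phi_e$ by $\zeta_e\phi_e$ with complex $|\zeta_e|\le c/\alpha$. The real part of the generator on $\bar I$ is then at least $g(\bar I)/2-|I|$. Moreover, $A_I'$ is the sum of the Taylor terms containing every $\zeta_e$, evaluated at $\zeta_e=1$. For small $\alpha$, Cauchy's estimate gives
$$
\|A_I'\|\le(C\alpha e^t)^{|I|},\qquad \|A_I'\|_1\le(C\alpha e^t)^{|I|}\,(\operatorname{Tr}e^{-tg/2})^{|\bar I|}.\tag{4}
$$
We need the trace-norm bound only for bosons. It follows from $\|e^{-X}\|_1\le\operatorname{Tr}e^{-\operatorname{Re}X}$ [11], applied in each finite-dimensional number sector.

### Stability of the charge gap

Worldline expansions are an established route to incompressibility [12]. The following version requires no gap to neutral excitations, so it applies across the chiral transition.

**Lemma 1.** *Let $h_i\ge0$ commute with an integer charge $q_i$ and have a neutral zero-energy vector. Suppose*
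$$
h_i-\eta q_i\ge c\,(h_i+\mathbf 1_{q_i\ne0})\qquad\text{for }|\eta|\le\eta_0 .
$$
*Let $\phi_{ij}$ transfer one unit of charge between $i$ and $j$, in either direction, with $\pm\phi_{ij}\le\alpha(1+h_i+h_j)$. Let $E$ be the ground-state energy of $\mathcal H=\sum h_i+\sum\phi_e$. If $\alpha$ is small enough, depending only on $c$, then*
$$
\mathcal H-E\ge\eta_0|q_{\rm tot}| .
$$

*Proof.* For a set $X$ of clusters, let $\mathcal H(X^c)$ contain the terms supported outside $X$. Placing neutral zero-energy vectors on $X$ gives zero expectation to every bond touching $X$. The variational principle therefore gives
$$
\mathcal H(X^c)\ge E.\tag{5}
$$

Expand each of the $M$ slices of $e^{-Mt\mathcal H}$, with $G=\sum h_i$ and bond sets $I_1,\dots,I_M$. At both ends of every slice, resolve each cluster into "neutral" or "charged".

Call a cluster during one slice a *cell*. Link two cells of slice $s$ if their bond lies in $I_s$. Link consecutive cells of one cluster if it is charged at their common time. Let $\mathcal X$ be the union of the components containing a cell that is charged at time zero, together with their bonds and labels. Let $X_s$ be its set of clusters in slice $s$.

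Fix $\mathcal X$ and sum over everything else. In slice $s$, the bonds within $X_s^c$ are unrestricted, so their sum restores $e^{-t\mathcal H(X_s^c)}$. Labels not prescribed by $\mathcal X$ sum to the identity, except at time zero, where they must be neutral.

The total charge outside $X_s$ vanishes in every slice. Indeed, it vanishes initially, it is conserved within each slice, and clusters enter or leave $X_s$ only when neutral. Multiplying by $e^{Mt\eta q_{\rm tot}}$ is thus equivalent to replacing $h_i$ by $h_i-\eta q_i$ on the cells of $\mathcal X$ alone.

Each cell of $\mathcal X$ either touches a selected bond or stays charged throughout its slice. By (4) and (5), the contribution of $\mathcal X$ has norm at most
$$
e^{-MtE}\lambda^{|\mathcal X|},\qquad\lambda=\max\{e^{-ct},(C\alpha e^t)^{1/2}\}.
$$
At most $C^n$ decorated connected sets of $n$ cells contain a given cell, and every component meets the first slice. Choosing $t$ large and then $\alpha$ small gives
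$$
\|e^{-Mt(\mathcal H-\eta q_{\rm tot})}\|\le e^{-MtE}\Big(\sum_{n\ge0}(C\lambda)^n\Big)^{L^2}\le 2^{L^2}e^{-MtE}.
$$
Let $M\to\infty$ and take $\eta=\pm\eta_0$. ∎

### Mott plateaus at unit filling

We apply Lemma 1 in units of $u$, with $\eta_0=1/4$. By (2), $N\le C(1+h)$, so any weak bond satisfies its hypothesis with $\alpha=CJ'/U$. This proves the plateau in Theorem 2(a), and gives a plateau for the unfrustrated stars when $CJ'\le U\le cJ$.

The coupling from a star to its neighbour at displacement $2\mathbf u_a$ is
$$
-\sigma J'(b_{i,a}^\dagger B_j+\text{h.c.}),\qquad B_j=\kappa b_{j,0}+\sum_{a'\ne a}b_{j,a'},
$$
where $0$ denotes the centre. The amplitude of $B$ on the orbital $\varphi$ is $(2+2\sigma)/\sqrt6$. For $\sigma=-$ it vanishes, so (2) gives
$$
B^\dagger B\le CT/J\le C\gamma(1+h).
$$
By Cauchy–Schwarz, the hypothesis now holds with
$$
\alpha=C\frac{J'}U\sqrt\gamma=\frac{CJ'}{\sqrt{UJ}},
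$$
which is small for $U\ge CJ'^2/J$.

In both cases the plateau contains $\mu=-\sqrt3J+(7/2+\eta)u$ for $|\eta|<1/4$. It remains to compare $-\sqrt3J$ with $e_0$. For $\sigma=+$ they differ by $O(J')$.

For $\sigma=-$, let $f_\perp$ be the part of a normalized orbital outside the lowest star orbitals. Its weak-bond energy has modulus at most $CJ'\|f_\perp\|$, while its excess star energy is at least $\sqrt3J\|f_\perp\|^2$. Hence $e_0=-\sqrt3J+O(J'^2/J)$.

Both shifts are below $u/20$ in the stated ranges. This proves the plateau claims of Theorem 1(b).

### Collapse of the plateau

We now measure one-particle energies from $e_0$, so that $E_{N+1}\ge E_N$. Expectations refer to the equal mixture of ground states at $N=|\Lambda|$. Periodicity gives $\langle n_x\rangle\le4$.

Let $f$ be a normalized orbital with mean energy $e_f$ and occupation $n_f$. Using $b_f^\dagger$ and $b_f$ to create trial states with $N\pm1$ particles gives the standard sum-rule bound
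$$
(E_{N+1}+E_{N-1}-2E_N)\,n_f\le\langle[b_f,[H,b_f^\dagger]]\rangle=e_f+2U\sum_x|f_x|^2\langle n_x\rangle\le e_f+8U.\tag{6}
$$
Since $e_f\le CJ$, this proves the occupation bound in Theorem 2(a).

For unfrustrated stars, the positive one-particle ground state $\psi$ has a centre-to-leaf ratio $r$ satisfying
$$
3/r-r=4J'/(J+\kappa J').
$$
Thus $1\le r\le\sqrt3$. The kinetic form of $f=\psi F$ is $\sum J_{xy}\psi_x\psi_y|F_x-F_y|^2$. By min–max, its eigenvalues are at least $cJ'$ times those of the lattice Laplacian.

For frustrated trimers, the kinetic form is
$$
J'\sum_{\text{upward }\triangle}\Big|\sum_{x\in\triangle}f_x\Big|^2+(J-J')\sum_{\text{trimers}}\Big|\sum_{x\in\triangle}f_x\Big|^2 .
$$
It vanishes on the plane waves at the zone corners $\mathbf K,\mathbf K'$. It dominates the uniform frustrated band of hopping $J'$, which has two quadratic minima.

In either case, at most $C(1+U|\Lambda|/J')$ levels have $e_f\le2U$. Putting all particles into a lowest orbital gives $E_N\le UN$, so these levels hold at least $N/2$ particles. Summing (6) over them and letting $L\to\infty$ yields $\Delta\le CU^2/J'$. This completes Theorems 1(b) and 2(a).

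### Rotor limit

Write $z_x=e^{i\theta_x}$. On even square tori, ferromagnetic rotors with coupling $K'$ satisfy
$$
\Big\langle\Big|\sum_xz_x\Big|^2\Big\rangle\ge c|\Lambda|^2
$$
in the ground state, for $U\le cK'$ and large volume [13]. Ginibre's inequality [14], applied to the Trotter discretization, shows that $\langle\cos(\theta_x-\theta_y)\rangle$ increases with every ferromagnetic coupling. Our unfrustrated model dominates such a square lattice, so it obeys the same bound.

With $Z=\sum_x z_x$, we have $[Z^\dagger,[H_{\rm rot},Z]]=U|\Lambda|$. The finite-volume charge gap is therefore at most $CU/|\Lambda|$, and $\Delta=0$.

For $\sigma=-$, shift every leaf angle by $\pi$ and put $\vartheta_a=\theta_a-\theta_0$. One star becomes
$$
k=\frac U2\sum_x\ell_x^2+K\sum_a(1-\cos\vartheta_a).
$$
The weak coupling becomes $-K'\operatorname{Re}(\bar z_{i,a}B_j)$, with $B=z_0\sum_{a'\ne a}(1-e^{i\vartheta_{a'}})$.

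Set $h=(k-\min k)/U$ and $q=\sum_x\ell_x$. In the identity $\sum\ell_x^2=q^2/4+\sum(\ell_x-q/4)^2$, the expectation of the last sum cannot increase when a wave function is replaced by its modulus. The modulus of a state of definite charge is neutral. Hence $h\ge q^2/8$, and we may take $\eta_0=1/16$.

Let $p=\sqrt{U/K}\le1$. We use three estimates.

1. A trial state of angular width $\sqrt p$ gives $\min k\le CKp$. Hence $0\le1-\cos\vartheta_a\le Cp(1+h)$.
2. Conjugating $h\ge0$ by the shifts $\theta_a\to\theta_a\pm p$ gives $\pm\sin p\,\sin\vartheta_a\le p^2(h+\frac12)$. Hence $\pm\sin\vartheta_a\le Cp(1+h)$.
3. The identity $z_0^\dagger hz_0+z_0hz_0^\dagger=2h+1$ gives $z_0(1+h)z_0^\dagger\le2(1+h)$.

Together they imply
$$
\|(1+h)^{-1/2}B(1+h)^{-1/2}\|\le Cp .
$$
For $p>1$, the same bound follows from $|B|\le4$. Lemma 1 thus applies with $\alpha=CK'/\sqrt{UK}$ and gives $\Delta\ge U/8$. This proves Theorem 1(a).

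### Effective chiral interaction

We return to trimers at $\mu_0$ and put $\epsilon=J'/U$. Each weak-bond pair joins two sites of one trimer to one site of its neighbour. In units of $u$ and up to a constant,
$$
\mathcal H=\sum_ih_i+\epsilon V,\qquad V=\sum_eV_e,\qquad V_e=3\sum_{a'\ne a}b_{i,a'}^\dagger b_{j,a}+\text{h.c.}
$$
The label $a\in\{1,2,3\}$ is fixed by the direction of $e=ij$. On states without $c_0$ particles, $V_e$ compresses to $-(d_{i,a}^\dagger d_{j,a}+\text{h.c.})$.

Let $g_i=h_iQ_i$, and let $D_e$ project onto the span of $|{+}{-}\rangle$ and $|{-}{+}\rangle$ on $e$. We use a local Schrieffer–Wolff rotation, in the spirit of [15].

**Lemma 2.** *For small $\epsilon$ and $\gamma$, there is a real, number-conserving, periodic unitary circuit $W$ of depth six such that*
$$
W^\dagger\mathcal HW=\text{const}+\sum_ih_i+\frac{2943}4\epsilon^3\sum_eD_e+\sum_e\phi_e .\tag{7}
$$
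*Each $\phi_e$ is real, conserves particle number, is supported in a ball $\mathcal B_e$ of fixed radius, and satisfies*
$$
\pm\phi_e\le C\,[\epsilon^{1/2}g(\mathcal B_e)+\epsilon^{7/2}+\epsilon\gamma].\tag{8}
$$

*Proof.* Put $G=\sum g_i$, $P_e=P_iP_j$ and
$$
S_e=(g_i+g_j)^{-1}V_eP_e-\text{h.c.}
$$
These operators are uniformly bounded, and $[S_e,G]=-V_eP_e-P_eV_e$ is bounded too. Let $W=\prod_ee^{-\epsilon S_e}$, arranged in six layers of disjoint bonds with period two. Since $P_eV_eP_e=0$,
$$
W^\dagger(G+\epsilon V)W=G+\epsilon\sum_e(1-P_e)V_e(1-P_e)+\epsilon^2\sum_eR_e(\epsilon).
$$
Each $R_e$ is supported in a ball $\mathcal B_e$ and conserves its particle number $N_{\mathcal B_e}$. It and its first two $\epsilon$-derivatives are bounded by $C(1+N_{\mathcal B_e})$, uniformly in $\gamma$.

The first-order terms are bounded by $C\epsilon\,g(\mathcal B_e)$. By (3), rotating the remaining terms $h_iP_i$ produces local errors $O(\epsilon\gamma)$.

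Let $\Pi=\prod_{i\in\mathcal B_e}P_i$. By (2), $(1-\Pi)(1+N_{\mathcal B_e})\le Cg(\mathcal B_e)$, which controls the $(1-\Pi)$ block of $R_e$. The off-diagonal blocks of $\epsilon^2R_e$ satisfy (8) because
$$
2\epsilon^2xy\le\epsilon^{1/2}x^2+\epsilon^{7/2}y^2 .
$$

In the $\Pi$ block, keep orders $\epsilon^2$ and $\epsilon^3$, with error $O(\epsilon^4)$, and expand in products of Pauli matrices on the doublets. Removing the projectors $P_i$ where a product acts trivially costs at most $C\epsilon^2g(\mathcal B_e)$. Pauli products are linearly independent, so the summed coefficients are fixed by compression with $\mathcal P=\prod_iP_i$.

Using $W\mathcal P=\mathcal P-\epsilon G^{-1}V\mathcal P+\epsilon^2X_2+\cdots$, this compression equals, through third order,
$$
-\epsilon^2\mathcal PVG^{-1}V\mathcal P+\epsilon^3\mathcal PVG^{-1}VG^{-1}V\mathcal P .
$$
The terms containing $X_2$ cancel. The two expressions are sums over bonds and over elementary triangles of trimers, respectively. Each summand is within $O(\gamma)$ of its value at $\gamma=0$, which we compute from (1).

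Every participating trimer emits and receives one boson, so it cannot reverse its chirality. At second order, each directed bond contributes $-3(4+\frac14)\epsilon^2$, independently of the chiralities.

At third order, orient a triangle. A trimer of chirality $\tau=\pm1$ receives along direction $a$ and emits along $a'$. The difference $a'-a=\pm1\pmod3$ is the same at all three corners. Put $w=\omega^{\tau(a'-a)}$. The possible processes on one trimer are:

| Process | Amplitude | Intermediate energy |
|---|---|---|
| Emit first | $3w$ | $1/2$ |
| Receive first, into the occupied orbital | $4w$ | $1/2$ |
| Receive first, into the empty orbital | $\bar w$ | $7/2$ |

Each intermediate state contains one hole and one extra particle, so its total energy is $1$ or $4$. The six orderings of the three hops sum to
$$
\mathcal A=\sum_{\rm cyclic}\Big[3w_1\big(4w_2+\tfrac14\bar w_2\big)\big(4w_3+\tfrac14\bar w_3\big)+9w_1w_3\big(4w_2+\tfrac1{16}\bar w_2\big)\Big].
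$$
Both orientations together contribute $-2\epsilon^3\operatorname{Re}\mathcal A$, where
$$
\operatorname{Re}\mathcal A=252\operatorname{Re}(w_1w_2w_3)+\frac{27}4\sum_{\rm cyclic}\operatorname{Re}(w_1w_2\bar w_3).
$$
This equals $252-81/8$ for equal chiralities and $-126$ otherwise. A non-uniform triangle therefore costs $2943\epsilon^3/4$. It has two unequal bonds, and each bond belongs to two triangles, which gives (7). ∎

### Achiral regime

We use Theorem 1 of Yarotsky [10]. Consider a periodic sum of on-site operators $h_i\ge0$, each with a unique zero-energy vector and gap at least one. Add periodic finite-range terms bounded as forms by $\alpha[1+h(\mathcal B_e)]$. For sufficiently small $\alpha$, depending only on the range and period, the ground state is unique and uniformly gapped, and it has an exponentially clustering limit.

Divide (7) by $\gamma$. By (2) and (3), the operators $h_i/\gamma$ qualify. All other terms satisfy the bound with
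$$
\alpha=C(\epsilon^{1/2}+\epsilon^3/\gamma),\qquad\epsilon^3/\gamma=(U_*/U)^4 .
$$
The finite-depth circuit $W$ preserves these conclusions. The unique ground state is real and $\chi$ is imaginary, so $\langle\chi\rangle=0$. This proves Theorem 2(c).

### Chiral regime

Divide (7) by $2943\epsilon^3/4$, rescale $g_i$ accordingly, and absorb $h_iP_i$ into the perturbation. The Hamiltonian becomes $G+\sum\phi_e$, with
$$
G=\sum_ig_i+\sum_eD_e,\qquad g_i\ge(1+N_i^2)Q_i,\qquad\pm\phi_e\le\alpha[1+g(\mathcal B_e)],
$$
where $\alpha=C[\epsilon^{1/2}+(U/U_*)^4]$.

Expand the trace over $L$ slices of length $t$, with bond sets $I_s$. Between slices, resolve each trimer into the labels $+$, $-$ and $Q$. Call cell $(i,s)$ *quiet* if $i\notin\bar I_s$ and the $3\times3$ block around $i$ carries one common label, $+$ or $-$, at both ends of the slice.

Touching quiet cells have the same label, and each quiet cell carries a rank-one projector. The trace therefore factorizes over connected components of non-quiet cells. These components, with the labels of the adjacent quiet cells, are the contours $Y$.

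Every non-quiet cell lies within bounded distance of one of the following:

- an element of $I_s$, which contributes $C\alpha e^t$ by (4), since $\operatorname{Tr}e^{-tg/2}\le3$ for large $t$;
- a trimer outside $\bar I_s$ with label $Q$, which contributes $\operatorname{Tr}Qe^{-tg}\le Ce^{-t}$;
- an unequal pair outside $\bar I_s$, which contributes $e^{-t}$.

These are trace-norm bounds, so they also cover contours winding in time. There are at most $C^{|Y|}$ configurations on a given support. Choosing $t$ large and then $\alpha$ small therefore gives contour weights $|\rho(Y)|\le e^{-\tau_0|Y|}$, with $\tau_0$ as large as we wish.

We now use Pirogov–Sinai theory for complex weights [16], with local operators inserted as in [17]. For a periodic two-label contour model obeying this bound with large $\tau_0$, it defines two metastable free energies $f_\pm$. If they coincide, the torus expectations converge to the equal mixture of two exponentially clustering states. Each differs locally from its reference configuration by an amount that vanishes as $\tau_0\to\infty$.

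Complex conjugation exchanges the labels and conjugates the weights, so $f_-=\bar f_+$. Reflection of imaginary time conjugates the weights without exchanging the labels, because every $A_I$ is self-adjoint. Hence $f_+$ is real and $f_+=f_-$.

It remains to control the unbounded observable $\chi$. The Hamiltonian is at least $\frac12\sum g_i-C\alpha L^2$, and the all-plus state has energy at most $C\alpha L^2$. Since $\operatorname{Tr}e^{-tg/2}\le3$, the thermal energy per trimer tends to the ground-state value as $\beta\propto L\to\infty$. Both limiting states thus satisfy $\langle(1+N_i^2)Q_i\rangle\le C\alpha$, and their chiralities are close to $\pm3$.

Finally, $W^\dagger\chi W-\chi$ is bounded by $C\epsilon(1+N_{\mathcal B})$ on a fixed ball $\mathcal B$. Undoing the rotation therefore leaves $\pm\langle\chi\rangle_\pm\ge2$ and preserves clustering. This proves Theorem 2(b).
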